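\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
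\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Rank Ideals of Representations]{Weyl Group Formulas and the Strong Monodromy Conjecture for Rank Ideals of Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Stasinski and Voll, proved by Landesman and by Brenti and Carnevale, expresses the number of symmetric matrices with given elementary divisors as a signed sum over a Weyl group. We define elementary divisors for vectors in an arbitrary representation of a split reductive group, and show that their distribution is again given by a signed sum. This yields an explicit formula, uniform in the prime, for the Igusa zeta functions of the ideals that generalize the ideals of minors. These ideals are indexed by dominant weights. For all weights outside finitely many hyperplanes, we prove the strong monodromy conjecture for them. No assumption is made on the orbits of the group.
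\end{abstract}
\maketitle

\section{Introduction}

We prove two results, Theorems~\ref{formula} and~\ref{monodromy}, on the analogues of the ideals of minors in an arbitrary representation. Our starting point is the identity
\[
\sum_{w\in B_n^{J^c}}(-1)^{l(w)}X^{L(w)}=f_{n,J}(X),
\]
conjectured by Stasinski and Voll \cite{SV} and proved by Landesman \cite{Lan} and by Brenti and Carnevale \cite{BC}. Up to a power of $q$, the number $f_{n,J}(q^{-1})$ counts symmetric matrices with prescribed elementary divisors over a finite quotient of a discrete valuation ring. Stasinski and Voll used these counts, and those for square and alternating matrices, to write certain zeta functions as Weyl group generating functions. They also observed that the poles reflect the roots of Bernstein--Sato polynomials, and asked how general this is \cite[Sections 1.1 and 6]{SV}. For Igusa zeta functions, we show that both phenomena occur in every representation.

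We need some notation to state the results. Let $G$ be a split connected reductive group over $\Z$, with split maximal torus $T$, Weyl group $W$, roots $\Phi$ and cocharacter lattice $\Lambda$. Put $\fa=\Lambda\otimes\R$. Let $V$ be a representation of $G$ on a free $\Z$-module of finite rank, with multiset of weights $\Psi$. We assume that $\Phi\cup\Psi$ spans $\fa^*$, which can be arranged by dividing $G$ by a central torus that acts trivially.

A polynomial $f$ on $V$ has \emph{weight} $\beta$ if $f(\tau v)=\beta(\tau)f(v)$ for $\tau\in T$. For a dominant weight $\lambda$, let $R_\lambda$ be the set of $f\in\Z[V]$ such that all weights of the $G$-module generated by $f$ in $\C[V]$ lie in the convex hull $\conv(W\lambda)$. The \emph{rank ideal} $I_\lambda\subset\Z[V]$ is the ideal generated by $R_\lambda$. We call $\lambda$ \emph{effective} if $R_\lambda\neq0$.

For symmetric matrices and $\lambda=(2^r,0^{n-r})$, the ideal $I_\lambda\otimes\Q$ is generated by the $r\times r$ minors. For tensors, $\lambda$ is a tuple of partitions, and $I_\lambda$ is generated by the isotypic components that $\lambda$ dominates. For a character $\lambda$ of $G$, high powers of $\lambda$ give ideals that define the unstable locus of geometric invariant theory.

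Let $F$ be a nonarchimedean local field, with ring of integers $O$, uniformizer $\varpi$, valuation $\val$ and residue field $\F_q$ of characteristic $p$. The \emph{Igusa zeta function} of an ideal $I\subset\Z[V]$ is
\[
Z(I,s)=\int_{V(O)}q^{-s\val I(v)}\,dv,\qquad \val I(v)=\min_{f\in I}\val f(v),
\]
where $V(O)$ has volume $1$.

We next describe the combinatorial side. The hyperplanes $\gamma(x)=j$, for $0\ne\gamma\in\Phi\cup\Psi$ and $j\in\Z$, cut $\fa$ into relatively open polytopes, which we call \emph{faces}. Let $N$ be the least positive integer with $Nx\in\Lambda$ for every vertex $x$. The hyperplanes with $j=0$ cut $\fa$ into relatively open \emph{cones}, and a \emph{ray} is a primitive vector of $\Lambda$ lying in a one-dimensional cone. Let $\fC$ be the closed antidominant chamber. Writing $a_+=\max(a,0)$, define
\begin{equation}\label{stats}
M(x)=\sum_{\mu\in\Psi}\lceil\mu(x)\rceil_+-\sum_{\alpha\in\Phi}\lceil\alpha(x)\rceil_+,\qquad
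d(x)=\sum_{\mu\in\Psi}\mu(x)_+-\sum_{\alpha\in\Phi}\alpha(x)_+.
\end{equation}
The statistic $M$ is constant on each face, and $d$ is linear on the closure of each cone. For a face $\sigma\subset\fC$, let $W_\sigma\subset W$ be its pointwise stabilizer, and let $W^\sigma$ be the set of minimal length representatives of $W/W_\sigma$.

Fix an effective weight $\lambda$. We call $\theta\in\fa^*$ \emph{adapted} to $\lambda$ if it lies in the interior of the convex cone spanned by the effective weights, is injective on $\Lambda\otimes\Q$, and is positive on every ray on which $\lambda$ is positive. Such a $\theta$ exists by Lemma~\ref{adapted}, and we fix one. A face $\sigma$ \emph{rises from} a vertex $x$ if $\theta$ attains its minimum on $\bar\sigma$ at $x$. This depends only on the signs of $\theta$ on the rays. For a vertex $x\in\fC$, set
\begin{equation}\label{cx}
c_x(X)=\sum_{\substack{\sigma\subset\fC\\ \sigma\text{ rises from }x}}\ \sum_{w\in W^\sigma}(-1)^{\dim\sigma}X^{l(w)+M(\sigma)}.
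\end{equation}

\begin{eg}
Let $\GL_2$ act on symmetric $2\times2$ matrices, so that $\Psi=\{2x_1,x_1+x_2,2x_2\}$ and $\fC=\{x_1\le x_2\}$. Take $\theta_1>\theta_2>0$. Four faces in $\fC$ rise from $0$: the origin, the edges in the directions $(1,1)$ and $(0,1)$, and the triangle between them. Hence
\[
c_0(X)=1-X^3-(1+X)X+(1+X)X^2=1-X.
\]
At $X=q^{-1}$ this is the proportion of invertible symmetric matrices over $\F_q$.
\end{eg}

Subdivide the cones contained in $\fC$ into relatively open simplicial cones $\Delta$, without introducing new rays. If $\xi_1,\dots,\xi_r$ are the rays of $\Delta$, let $\Pi(\Delta)$ be the finite set of vertices of the form $\sum a_i\xi_i$ with $0<a_i\le1$. We call $\Delta$ \emph{active} if $c_x(X)\neq0$ for some $x\in\Pi(\Delta)$.

\begin{thm}\label{formula}
Let $\lambda$ be effective, let $m$ be a sufficiently divisible positive integer, and put $I=I_{m\lambda}$. Every ray $\xi$ of an active cone satisfies $d(\xi)>0$ and $\lambda(\xi)\ge0$. For every $F$ with $p\nmid N$,
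\begin{equation}\label{main}
Z(I,s)=\sum_{\Delta\ \mathrm{active}}\ \frac{\sum_{x\in\Pi(\Delta)}c_x(q^{-1})\,q^{-sm\lambda(x)}}{\prod_{\xi\ \mathrm{ray\ of}\ \Delta}\bigl(1-q^{-d(\xi)-sm\lambda(\xi)}\bigr)}.
\end{equation}
In particular, for each $j$, the number of zeros of $I$ in $V(O/\varpi^j)$ is given by a polynomial in $q$ that does not depend on $F$.
\end{thm}

The required divisibility of $m$ is specified in Lemma~\ref{seshadri} and does not depend on $F$.

The \emph{strong monodromy conjecture} for an ideal $I$ asserts that, for almost all $p$, the real part of each pole of $Z(I,s)$ is a root of the Bernstein--Sato polynomial $b_I(s)$ of \cite{BMS}; see \cite{HMY,Mus}. Call $\lambda$ \emph{generic} if it is strictly dominant and does not vanish on any ray. This excludes finitely many hyperplanes.

\begin{thm}\label{monodromy}
In the situation of Theorem~\ref{formula}, suppose that $\lambda$ is generic. Then $-d(\xi)/(m\lambda(\xi))$ is a root of $b_I(s)$ for every ray $\xi$ of an active cone. Hence, for all $p\nmid N$, the real part of every pole of $Z(I,s)$ is a root of $b_I(s)$.
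\end{thm}

Earlier results of this kind concern tori or special representations with finitely many orbits. Howald, Musta\c t\u a and Yuen \cite{HMY} computed the zeta functions of monomial ideals and proved the strong monodromy conjecture for them; the shape of \eqref{main} follows their formula and that of Denef and Hoornaert \cite{DH}. Docampo \cite{Doc} computed the zeta functions of determinantal ideals of square matrices. The strong conjecture was proved for maximal minors and submaximal Pfaffians in \cite{LRWW}, and there is more recent work on determinantal and symmetric determinantal varieties in \cite{CZ,Doan,LZ}. Igusa \cite{Igu} computed the zeta functions of many prehomogeneous vector spaces one at a time, and Kimura, Sato and Zhu \cite{KSZ} studied their poles. Theorems~\ref{formula} and~\ref{monodromy} require neither a classification of orbits nor a dense orbit. They apply, for instance, to forms of any degree, to tensors of any format, and to representations of any quiver. We do not prove the strong monodromy conjecture for nongeneric $\lambda$.

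The strategy is as follows. A vector $v\in V(O)$ determines a convex subset of the Bruhat--Tits building, and maximizing $\theta$ on this subset gives a vertex of $\fC$, the \emph{type} of $v$. For symmetric matrices, the type is half the sequence of exponents of the elementary divisors. A nonempty compact convex set has Euler characteristic $1$, and this one cancellation shows that the vectors of type $x$ have volume $c_x(q^{-1})$. Kempf's theory of instability shows that the type determines $\val I(v)$. Finally, for generic $\lambda$, each ray of an active cone gives a divisor on the normalized blow-up of $I$. We prove that every such divisor, for any ideal, gives a root of $b_I(s)$.

Several ideas are borrowed. Euler characteristics of convex subsets of buildings were used in $p$-adic integration by Kottwitz \cite{Kot} and, for quotient stacks, by Groechenig, Wyss and Ziegler \cite{GWZ}. The relation between optimal points in the building and semistable reduction is studied in \cite{GO}. The passage to a centralizer in Section~\ref{part2} is a form of Luna's criterion \cite{Lun}. Taking invariants of the product of $V$ with a space of endomorphisms is close to the algebraic nonabelian cut of Martens and Thaddeus \cite{MT}. The proof in Section~\ref{rees} adapts the classical argument that the log canonical threshold gives a root of $b(s)$ \cite[Section 10]{Kol}.

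The paper is organized as follows. Section~\ref{background} collects the results we cite, and Section~\ref{recursion} gives a recursion for $c_x(X)$. In Section~\ref{types} we define types, state Theorem~\ref{parts}, and deduce the main theorems from it. Parts 1 and 2 of Theorem~\ref{parts} are proved in Sections~\ref{part1} and~\ref{part2}. Section~\ref{rees} produces roots of Bernstein--Sato polynomials from divisors, and Section~\ref{part3} applies this to prove Part 3. Section~\ref{further} discusses what remains open.

\section{Background}\label{background}

\subsection{Notation for the Building}

Put $K=G(O)$. Let $\cB$ be the extended Bruhat--Tits building of $G(F)$, which contains $\fa$ as an apartment. We normalize so that $K$ fixes $0$, the element $\ell(\varpi)$ translates $\fa$ by $\ell\in\Lambda$, and the root element $u_\alpha(c)$ fixes $x\in\fa$ if and only if $\val c\ge\alpha(x)$.

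\begin{lem}[{\cite[Sections 6.4 and 7]{BT}}]\label{building}
The following hold.
\begin{enumerate}
\item Any two points of $\cB$ lie in an apartment $g\fa$. The space $\cB$ is $\mathrm{CAT}(0)$, so its nonempty convex subsets are contractible.
\item Each orbit $Ky$ meets $\fC$ in exactly one point, which we denote by $\kappa(y)$.
\item The stabilizer $K_x\subset K$ of $x\in\fC$ is generated by $T(O)$ and the $u_\alpha(c)$ with $\val c\ge\lceil\alpha(x)\rceil_+$, and it has an Iwahori factorization.
\end{enumerate}
\end{lem}

By (3), the group $K_x$ depends only on the face $\sigma$ containing $x$. Its image in $G(\F_q)$ is a parabolic subgroup with Weyl group $W_\sigma$. In the first congruence subgroup of $K$, each root with $\alpha(x)>0$ contributes a further index $q^{\lceil\alpha(x)\rceil-1}$. Hence
\begin{equation}\label{index}
[K:K_x]=q^{\sum_{\alpha\in\Phi}\lceil\alpha(x)\rceil_+}\sum_{w\in W^\sigma}q^{-l(w)}.
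\end{equation}
The sets $k\sigma$, for $k\in K$ and faces $\sigma\subset\fC$, are the \emph{cells} of a locally finite polyhedral decomposition of $\cB$.

Let $U$ be any representation of $G$ over $\Z$. For $u\in U(F)$ with weight components $u_\mu$, and $x\in\fa$, put
\[
\val_x(u)=\min_\mu\bigl(\val(u_\mu)-\mu(x)\bigr),
\]
where $\val(u_\mu)$ is the least valuation of a coordinate. This is equivariant for the normalizer of $T$, and invariant under the root elements fixing $x$. Therefore $\val_{gx}(gu)=\val_x(u)$ defines $\val_y(u)$ for all $y\in\cB$. The function $y\mapsto\val_y(u)$ is a minimum of affine functions on each apartment, so it is concave.

\subsection{Relevant Results from Invariant Theory}

Let $E$ be a $G$-stable lattice in the irreducible representation of highest weight $\lambda$. From now on, $U=\End(E)$, with the action $g\cdot A=A\circ g^{-1}$, and $\one\in U$ is the identity map. For $x\in\fC$, the least value at $x$ of a weight of $E$ is $\lambda(x)$. Let $e_x\in U$ be the projection onto the sum of the weight spaces attaining this value.

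Over an algebraically closed field, we call $(v,A)\in V\oplus U$ \emph{unstable} if the closure of its orbit meets $V\times\{0\}$, and \emph{semistable} otherwise. A cocharacter $\eta$ is \emph{destabilizing} if, as $z\to0$, the vector $\eta(z)v$ has a limit and $\eta(z)\cdot A\to0$.

\begin{lem}[{\cite[Sections 3 and 4]{Kem}}]\label{kempf}
Let $H$ be a connected reductive group over a perfect field $k$, acting linearly on $V$ and $U$. Let $(v,A)$ be unstable for $H$, with $A\ne0$.
\begin{enumerate}
\item There is a canonical parabolic subgroup $P(v,A)$, each maximal torus of which contains a destabilizing cocharacter. It satisfies $P(gv,g\cdot A)=gP(v,A)g^{-1}$ and is unchanged when $A$ is rescaled.
\item If $(v,A)$ is defined over $k$, then some destabilizing cocharacter is defined over $k$.
\end{enumerate}
\end{lem}

Let $S=\Z[V\oplus U]^G=\bigoplus_{j\ge0}S_j$, graded by the degree in $A$.

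\begin{lem}[\cite{Ses,FK}]\label{seshadri}
The ring $S$ is finitely generated. Hence, for all sufficiently divisible $m$, the $S_0$-algebra $\bigoplus_jS_{jm}$ is generated by $S_m$. For such $m$, a point $(v,A)$ over an algebraically closed field of any characteristic is semistable if and only if $\varphi(v,A)\ne0$ for some $\varphi\in S_m$.
\end{lem}

The last statement uses that every invariant modulo $p$ has a power which lifts to $S$. We fix such an $m$ for the rest of the paper and put $I=I_{m\lambda}$. If $\varphi\in S_m$ and $f(v)=\varphi(v,\one)$, then $f(g\tau v)=\varphi(v,g\tau)$ is homogeneous of degree $m$ in the entries of $g\tau\in\End(E)$. Therefore
\begin{equation}\label{inR}
\varphi(\,\cdot\,,\one)\in R_{m\lambda}\qquad\text{for all }\varphi\in S_m.
\end{equation}

\subsection{Bernstein--Sato Polynomials}\label{bs}

We recall the definition from \cite{BMS}. Let $f_1,\dots,f_r$ generate a nonzero ideal $\mathfrak b\subset\C[v_1,\dots,v_n]$. In the Weyl algebra in the variables $v_i$ and $t_1,\dots,t_r$, let $\mathcal J$ be the left ideal generated by the operators
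\[
t_a-f_a,\qquad \partial_{v_i}+\sum_a\frac{\partial f_a}{\partial v_i}\partial_{t_a}.
\]
Grade the Weyl algebra by $\deg t_a=1$, $\deg\partial_{t_a}=-1$ and $\deg v_i=\deg\partial_{v_i}=0$. Then $b_{\mathfrak b}$ is the monic polynomial $b$ of least degree such that
\begin{equation}\label{bsdef}
b\Bigl(-\sum_a\partial_{t_a}t_a\Bigr)-\sum_{j\ge1}B_j\in\mathcal J
\end{equation}
for finitely many operators $B_j$ of degree $j$. It does not depend on the generators, and for $r=1$ it is the usual Bernstein--Sato polynomial.

\section{The $c_x(X)$ Recursion}\label{recursion}

We first check that $c_x(X)$ is defined, and then show how it changes along a cone.

\begin{lem}\label{adapted}
There is a $\theta$ adapted to $\lambda$, and every such $\theta$ is strictly dominant.
\end{lem}
\begin{proof}
Every dominant element $\beta$ of the root lattice is effective, since $1\in R_\beta$. The highest weight of each constituent of $V_\Q$ is effective, as one sees from linear functions. These weights span $\fa^*$, so the cone spanned by the effective weights has an interior point $\theta_0$. For small $\epsilon>0$ and general $\theta_0$, the element $\lambda+\epsilon\theta_0$ is adapted. Since the cone lies in the dominant chamber, its interior points are strictly dominant.
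\end{proof}

\begin{prop}\label{periodic}
Let $\Gamma\subset\fC$ be a cone, $x\in\Gamma$ a vertex, and $\xi\in\Lambda\cap\bar\Gamma$. Then $c_{x+\xi}(X)=X^{d(\xi)}c_x(X)$.
\end{prop}
\begin{proof}
Translation by $\xi$ permutes the faces, and takes those rising from $x$ to those rising from $x+\xi$. Let $\sigma$ rise from $x$, and let $\gamma\in\Phi\cup\Psi$. If $\gamma$ vanishes on $\Gamma$, then $\gamma(\xi)=0$. Otherwise $\gamma$ has the same strict sign on $\Gamma$, on $\sigma$ and on $\sigma+\xi$. In both cases $\lceil\gamma\rceil_+$ increases by $\gamma(\xi)_+$ from $\sigma$ to $\sigma+\xi$, and the sign of $\gamma$ is unchanged. Hence $\sigma\subset\fC$ if and only if $\sigma+\xi\subset\fC$. In that case $W^{\sigma+\xi}=W^\sigma$ and $M(\sigma+\xi)=M(\sigma)+d(\xi)$.
\end{proof}

\section{Types}\label{types}

In this section we define the type of a vector and reduce Theorems~\ref{formula} and~\ref{monodromy} to Theorem~\ref{parts}.

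\begin{defn}
For $v\in V(O)$, put $C(v)=\{y\in\cB\mid\val_y(v)\ge0\}$. For a dominant $\beta\in\fa^*$, put $h_\beta(y)=\beta(\kappa(y))$.
\end{defn}

The set $C(v)$ is closed and convex, contains $0$, and is a union of cells.

\begin{lem}\label{concave}
We have $h_\lambda(y)=\val_y(\one)$ for all $y\in\cB$. The function $h_\beta$ is concave for every dominant $\beta\in\fa^*$.
\end{lem}
\begin{proof}
Let $y=kx$ with $k\in K$ and $x\in\fC$. Then $\val_y(\one)=\val_x(k^{-1}\cdot\one)$, and $k^{-1}\cdot\one$ is the automorphism $k$ of $E(O)$. Its component of weight $-\mu$ is its restriction to the weight space $E_\mu$, which has valuation $0$. So $\val_y(\one)=\min_\mu\mu(x)=\lambda(x)$. The same argument applies to every dominant weight. The second claim follows, since $\beta$ is a nonnegative combination of dominant weights.
\end{proof}

\begin{lem}\label{bound}
If $\beta$ is a dominant weight, $f\in R_\beta$ and $y\in C(v)$, then $\val f(v)\ge h_\beta(y)$.
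\end{lem}
\begin{proof}
Write $y=kx$ with $k\in K$ and $x\in\fC$. Since $R_\beta$ is a saturated $G$-submodule of $\Z[V]$, the polynomial $f\circ k$ is an $O$-linear combination of monomials with weights in $\conv(W\beta)$. Since $\val_x(k^{-1}v)\ge0$, a monomial of weight $\beta'$ has valuation at least $\beta'(x)\ge\beta(x)$ at $k^{-1}v$.
\end{proof}

\begin{lem}\label{compact}
For almost all $v\in V(O)$, the set $\{y\in C(v)\m|h_\theta(y)\ge a\}$ is compact for every $a\in\R$.
\end{lem}
\begin{proof}
Write $\theta=\sum a_i\beta_i$, where $a_i>0$ and the $\beta_i$ are effective weights spanning $\fa^*$. Choose primitive polynomials $f_i\in R_{\beta_i}$. Outside a set of measure zero, no $f_i(v)$ vanishes, and then each $h_{\beta_i}$ is bounded above on $C(v)$ by Lemma~\ref{bound}. If also $h_\theta\ge a$, then each $h_{\beta_i}$ is bounded below, so $\kappa(y)$ is bounded. The set is thus contained in finitely many cells, and it is closed.
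\end{proof}

For such $v$, the function $h_\theta$ attains its maximum on $C(v)$. It does so at a vertex $y$, since it is affine on each closed cell. As $\theta$ is injective on $\Lambda\otimes\Q$, the point $\kappa(y)$ depends only on $v$.

\begin{defn}
The vertex $\kappa(y)\in\fC$ is the \emph{type} of $v$.
\end{defn}

\begin{eg}
Let $\GL_n$ act on symmetric matrices, let $p$ be odd, and take $\theta_1>\dots>\theta_n>0$. Let $v$ have elementary divisors $\varpi^{a_i}$ with $a_1\le\dots\le a_n$. Diagonalizing $v$ shows that $a/2\in\kappa(C(v))$. Lemma~\ref{bound}, applied to the $r\times r$ minors, gives $2(x_1+\dots+x_r)\le a_1+\dots+a_r$ for all $x\in\kappa(C(v))$. So $v$ has type $a/2$. Comparing Part 1 of Theorem~\ref{parts} below with the count in \cite[Section 3]{SV} gives
\[
c_{a/2}(X)=X^{\sum_i(n+1-i)a_i}f_{n,J}(X),\qquad J=\{0\}\cup\{i\mid a_i<a_{i+1}\}.
\]
In this sense the $c_x(X)$ generalize the polynomials of Stasinski and Voll.
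\end{eg}

\begin{thm}\label{parts}
Let $x\in\fC$ be a vertex.
\begin{enumerate}
\item For every $F$, the set of $v\in V(O)$ of type $x$ has volume $c_x(q^{-1})$.
\item Suppose $p\nmid N$ and $v$ has type $x$. Then $\val I(v)=m\lambda(x)$. Moreover, $(\bar v,e_x)$ is semistable for some $\bar v\in V(\F_q)$ supported on the weights with $\mu(x)\ge0$.
\item If $\lambda$ is generic and $\xi$ is a ray of an active cone, then $\lambda(\xi)>0$ and $b_I\bigl(-d(\xi)/(m\lambda(\xi))\bigr)=0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{formula} and~\ref{monodromy} assuming Theorem~\ref{parts}]
Let $\xi$ be a ray of an active cone $\Delta$. Choose $x\in\Pi(\Delta)$ and a prime $p\nmid N$ with $c_x(p^{-1})\ne0$, and take $F=\Q_p$. By Part 1 and Proposition~\ref{periodic}, for each $j\ge0$ the vectors of type $x+j\xi$ have volume $p^{-jd(\xi)}c_x(p^{-1})>0$. These volumes have a finite sum, so $d(\xi)>0$. By Part 2, $\lambda(x+j\xi)\ge0$ for all $j$, so $\lambda(\xi)\ge0$. This paragraph does not use Part 3.

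Now let $F$ be any local field with $p\nmid N$. For $\operatorname{Re}s\ge0$, Parts 1 and 2 give the absolutely convergent expansion
\[
Z(I,s)=\sum_{x}c_x(q^{-1})\,q^{-sm\lambda(x)},
\]
the sum being over the vertices in $\fC$. Each such vertex lies in a unique $\Delta$, and is uniquely an element of $\Pi(\Delta)$ plus a nonnegative integer combination of the rays of $\Delta$. By Proposition~\ref{periodic}, the inactive cones contribute nothing, and summing geometric series over the active ones gives \eqref{main}.

By \eqref{main}, each coefficient of $Z(I,s)$ as a series in $q^{-s}$ is a fixed rational function of $q$. So is the number of zeros of $I$ modulo $\varpi^j$. A rational function that takes integer values at infinitely many integers is a polynomial. This proves Theorem~\ref{formula}.

Finally, each pole of \eqref{main} has real part $-d(\xi)/(m\lambda(\xi))$ for a ray $\xi$ of an active cone. Hence Part 3 gives Theorem~\ref{monodromy}.
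\end{proof}

\begin{eg}
Let $\GL_2$ act on binary forms of degree $e\ge2$, with weights $(e-j)x_1+jx_2$ for $0\le j\le e$. Let $\lambda_1+\lambda_2=ek$ with $k>0$. Then $I$ is generated by the coefficients of the covariants of degree $mk$ and order at most $m(\lambda_1-\lambda_2)$. The rays in $\fC$ are $\pm(1,1)$ and the directions $(-i,e-i)$ for $0\le i\le e$. So the real parts of the poles of $Z(I,s)$ are among
\[
-\frac{e+1}{mk},\qquad -\frac{\binom{e-i+1}{2}-1}{m(\lambda_2-ik)}\quad(0\le i<\lambda_2/k).
\]
If $\lambda_1>\lambda_2$ and $\lambda_2/k\notin\Z$, then $\lambda$ is generic, and all of these that occur are roots of $b_I(s)$.
\end{eg}

\section{Part 1 of Theorem~\ref{parts}}\label{part1}

The idea is to compute the Euler characteristic of a superlevel set of $h_\theta$ in two ways.

\begin{lem}\label{euler}
Let $v$ be as in Lemma~\ref{compact}, and let $x\in\fC$ be a vertex. Then
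\[
\sum_{\substack{\sigma\subset\fC\\ \sigma\text{ rises from }x}}(-1)^{\dim\sigma}\,\#\{\text{cells }k\sigma\subset C(v)\}=
\begin{cases}1&\text{if $v$ has type $x$},\\0&\text{otherwise.}\end{cases}
\]
\end{lem}
\begin{proof}
Let $a\in\R$ be a number that is not the value of $\theta$ at any vertex, and put $C_a=\{y\in C(v)\mid h_\theta(y)\ge a\}$. By Lemmas~\ref{concave} and~\ref{compact}, this is a compact convex polyhedral complex. Its Euler characteristic is therefore $1$ if $\max_{C(v)}h_\theta>a$, and $0$ otherwise.

On the other hand, consider a cell of $C(v)$ on which $h_\theta$ takes the value $a$. It meets $C_a$ in two open polytopes, where $h_\theta>a$ and where $h_\theta=a$. Their dimensions differ by one, so their contributions cancel. Hence the Euler characteristic of $C_a$ is the sum of $(-1)^{\dim\sigma}$ over the cells $k\sigma\subset C(v)$ with $\min_{\bar\sigma}\theta>a$.

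The values of $h_\theta$ at the vertices of $C(v)$ form a discrete set. Take $a$ just below and just above $\theta(x)$, and subtract. Since $\theta$ is injective on vertices, the remaining cells are those for which $\sigma$ rises from $x$.
\end{proof}

\begin{proof}[Proof of Part 1]
For a face $\sigma\subset\fC$, the number of distinct cells $k\sigma$ is given by \eqref{index}. Such a cell lies in $C(v)$ if and only if $\val((k^{-1}v)_\mu)\ge\lceil\mu(\sigma)\rceil$ for all $\mu$. The set of $v\in V(O)$ satisfying this has volume $q^{-\sum_{\mu\in\Psi}\lceil\mu(\sigma)\rceil_+}$. Integrating the finite sum of Lemma~\ref{euler} over $V(O)$ gives \eqref{cx} at $X=q^{-1}$.
\end{proof}

\section{Part 2 of Theorem~\ref{parts}}\label{part2}

Assume that $p\nmid N$ and that $v$ has type $x$. We will show that the leading term of $(v,\one)$ at an optimal point is semistable, because a destabilizing cocharacter would lead to a better point. Replacing $v$ by a $K$-translate changes neither its type nor $\val I(v)$. So we may assume that $h_\theta$ attains its maximum on $C(v)$ at $x$ itself.

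\begin{lem}\label{localmax}
The function $h_\lambda$ has a local maximum on $C(v)$ at $x$.
\end{lem}
\begin{proof}
Every point of $C(v)$ near $x$ lies in a closed cell $k\bar\sigma\subset C(v)$ with $x\in\bar\sigma$ and $k\in K_x$. The edges of $\bar\sigma$ at $x$ point in the directions of rays $\xi$, and $\theta(\xi)\le0$ for each of them. Since $\theta$ is adapted, $\lambda(\xi)\le0$. So $\lambda\le\lambda(x)$ on $\bar\sigma$.
\end{proof}

Let $F'=F(\pi)$ with $\pi^N=\varpi$. Its ring of integers $O'$ has residue field $\F_q$, and we extend $\val$ to $F'$. Put $\tau=(Nx)(\pi)\in T(F')$, so that $\val\mu(\tau)=\mu(x)$ for each weight $\mu$. Then
\[
v'=\tau^{-1}v,\qquad A'=\pi^{-N\lambda(x)}\,\tau^{-1}\cdot\one
\]
are integral, and $A'$ reduces to $e_x$. Let $\bar v$ be the reduction of $v'$. Since $v\in V(O)$, the vector $\bar v$ is supported on the weights for which $\mu(x)$ is a nonnegative integer.

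\begin{lem}\label{leading}
The pair $(\bar v,e_x)$ is semistable.
\end{lem}
\begin{proof}
Suppose it is unstable. Let $\zeta\in T(\overline{\F}_q)$ be the value of the cocharacter $Nx$ at a primitive $N$th root of unity, which exists as $p\nmid N$. The identity component $H$ of the centralizer of $\zeta$ is the split reductive group over $\F_q$ with maximal torus $T$ and roots $\{\alpha\mid\alpha(x)\in\Z\}$.

The element $\zeta$ fixes $\bar v$ and rescales $e_x$. By Lemma~\ref{kempf}(1), it normalizes $P(\bar v,e_x)$, so it lies in this parabolic subgroup. Being semisimple, it lies in a maximal torus of $P(\bar v,e_x)$. That torus is contained in $H$ and contains a destabilizing cocharacter. So $(\bar v,e_x)$ is unstable for $H$.

By Lemma~\ref{kempf}(2), the group $H$ has a destabilizing cocharacter defined over $\F_q$, and this is $H(\F_q)$-conjugate into $T$. We obtain $\bar g\in H(\F_q)$ and $\eta\in\Lambda$ such that the weights occurring in $\bar g\bar v$ are nonnegative on $\eta$, and those occurring in $\bar g\cdot e_x$ are positive on $\eta$.

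The group $H(\F_q)$ is generated by $T(\F_q)$ and root subgroups, and $\tau^{-1}u_\alpha(c\varpi^{\alpha(x)})\tau=u_\alpha(c)$ when $\alpha(x)\in\Z$. Hence there is $g\in G(F)$ fixing $x$ such that $\tau^{-1}g\tau\in G(O')$ reduces to $\bar g$. The weights occurring in $\bar g\bar v$ are exactly those with $\val((gv)_\mu)-\mu(x)=0$. The weights occurring in $\bar g\cdot e_x$ are exactly those attaining the minimum $\val_x(g\cdot\one)=\lambda(x)$. So, for all small $\epsilon>0$,
\[
\val_{x-\epsilon\eta}(gv)\ge0,\qquad \val_{x-\epsilon\eta}(g\cdot\one)>\lambda(x).
\]
Thus the points $y=g^{-1}(x-\epsilon\eta)$ lie in $C(v)$, tend to $x$ as $\epsilon\to0$, and satisfy $h_\lambda(y)>\lambda(x)$ by Lemma~\ref{concave}. This contradicts Lemma~\ref{localmax}.
\end{proof}

\begin{proof}[Proof of Part 2]
The second assertion is Lemma~\ref{leading}. By Lemma~\ref{seshadri}, it gives $\varphi\in S_m$ with $\varphi(\bar v,e_x)\ne0$. Then
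\[
\varphi(v,\one)=\pi^{Nm\lambda(x)}\varphi(v',A')
\]
has valuation exactly $m\lambda(x)$. So $\val I(v)\le m\lambda(x)$ by \eqref{inR}. Lemma~\ref{bound} gives the opposite inequality.
\end{proof}

\section{Roots from the Normalized Blow-Up}\label{rees}

This section concerns an arbitrary nonzero ideal $\mathfrak b=(f_1,\dots,f_r)\subset\C[v_1,\dots,v_n]$. Write $f=(f_1,\dots,f_r)$ and $dv=dv_1\wedge\dots\wedge dv_n$. Let $\rho\colon Y\to\C^n$ be the normalized blow-up of $\mathfrak b$, so that $(\rho,[f])\colon Y\to\C^n\times\mathbb P^{r-1}$ is a finite morphism.

\begin{prop}\label{root}
Let $D\subset Y$ be a prime divisor along which $\mathfrak b$ vanishes to order $a>0$ and $\rho^*dv$ vanishes to order $k-1$. Then $b_{\mathfrak b}(-k/a)=0$.
\end{prop}

\subsubsection*{Idea of the proof}
We pair \eqref{bsdef} with a test function in $(v,t)$ and shrink its support toward $t=0$. Since $D$ is not contracted in $\C^n\times\mathbb P^{r-1}$, the integral can be confined to one chart at a general point of $D$. No other divisor then interferes with its leading term.

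\begin{proof}
Choose a small coordinate polydisc $\mathbb D$ centered at a general point of $D$, with coordinates $(w,\zeta)\in\C^{n-1}\times\C$ and $D=\{\zeta=0\}$. On a neighborhood of its closure,
\[
f\circ\rho=\zeta^a\tilde f,\qquad \rho^*dv=\zeta^{k-1}\gamma\,dw\wedge d\zeta,
\]
where the vector $\tilde f$ and the function $\gamma$ vanish nowhere. A finite morphism restricted to $D$ is an immersion at a general point. So we may assume that $\iota(w)=(\rho(w,0),[\tilde f(w,0)])$ is injective on the closed $w$-polydisc.

Choose a compact neighborhood $\Omega\subset\C^n\times(\C^r\setminus0)$ of $(\rho(0),\tilde f(0))$ whose image in $\C^n\times\mathbb P^{r-1}$ contains no point $\iota(w)$ with $w$ on the boundary of that polydisc. For a smooth function $\psi$ supported in $\Omega$ and a real number $u>0$, put $\psi_u(v,t)=\psi(v,t/u)$ and
\[
J_u(\psi)=\int_{\mathbb D}\psi_u(\rho,f\circ\rho)\,|\rho^*dv|^2.
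\]
Where $(\rho,f\circ\rho/u)\in\Omega$, we have $|\zeta|^a=O(u)$. So, for small $u$, the choice of $\Omega$ ensures that the integrand has compact support in $\mathbb D$. Substituting $\zeta=u^{1/a}\omega$ gives
\begin{equation}\label{asymp}
J_u(\psi)=u^{2k/a}\bigl(\mathcal L(\psi)+o(1)\bigr)\qquad(u\to0),
\end{equation}
where
\[
\mathcal L(\psi)=\int\psi\bigl(\rho(w,0),\omega^a\tilde f(w,0)\bigr)\,|\omega|^{2k-2}|\gamma(w,0)|^2\,|dw\wedge d\omega|^2
\]
and $\omega$ ranges over $\C$. Let $\vartheta=\sum t_i\partial_{t_i}$. The operator $\omega\partial_\omega$ acts on the first factor of this integrand as $a\vartheta$. Integration by parts in $\omega$ therefore gives
\begin{equation}\label{eigen}
\mathcal L(\vartheta\psi)=-\frac ka\,\mathcal L(\psi).
\end{equation}

Now let $B\in\mathcal J$, with formal transpose $B^T$. By the form of the generators of $\mathcal J$, the restriction of $B^T\psi_u$ to the graph $t=f(v)$ is a sum $\sum_i\partial_{v_i}\chi_i$. Here each $\chi_i$ is the restriction to the graph of a differential operator applied to $\psi_u$, so $\chi_i\circ\rho$ has compact support in $\mathbb D$. By Stokes' theorem,
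\[
\int_{\mathbb D}(B^T\psi_u)(\rho,f\circ\rho)\,|\rho^*dv|^2=0.
\]
Take for $B$ the operator in \eqref{bsdef}, with $b=b_{\mathfrak b}$. The transpose of $-\sum\partial_{t_i}t_i$ is $\vartheta$. Moreover $\vartheta\psi_u=(\vartheta\psi)_u$ and $B_j^T\psi_u=u^j(B_j^T\psi)_u$. We obtain
\[
J_u\bigl(b_{\mathfrak b}(\vartheta)\psi\bigr)=\sum_{j\ge1}u^jJ_u(B_j^T\psi).
\]
Divide by $u^{2k/a}$ and let $u\to0$. By \eqref{asymp} and \eqref{eigen}, $b_{\mathfrak b}(-k/a)\mathcal L(\psi)=0$. Finally, $\mathcal L(\psi)>0$ if $\psi$ is nonnegative and is positive at $(\rho(0),\tilde f(0))$.
\end{proof}

\section{Part 3 of Theorem~\ref{induction_or_parts_placeholder}}\label{part3}

Throughout this section, $\lambda$ is generic and $\xi$ is a ray of an active cone. In Section~\ref{types} we deduced $\lambda(\xi)\geq0$ from Parts 1 and 2, so $\lambda(\xi)>0$. We construct a divisor on the normalized blow-up of $I$, compute its numerical data, and apply Proposition~\ref{root}.

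We work over $\C$ and put $n=\dim V$. Write $V_{\ge0}$, $V_0$ and $V_{<0}$ for the sums of the weight spaces on which $\mu(\xi)$ has the indicated sign. Let $P=LQ$ and $P^-=LQ^-$ be the parabolic subgroups with roots $\alpha(\xi)\ge0$ and $\alpha(\xi)\le0$, where $L$ is the centralizer of $\xi$ and $Q,Q^-$ are the unipotent radicals. The group $P$ preserves $\ker e_\xi$, and $e_\xi\circ g=e_\xi$ for $g\in Q$. The group $P^-$ preserves $\operatorname{im}e_\xi$, and $Q^-$ acts trivially on it.

\subsection{Stability}

\begin{lem}\label{ss}
For general $v\in V_{\ge0}$, the pair $(v,e_\xi)$ is semistable.
\end{lem}
\begin{proof}
Let $\xi$ be a ray of the active cone $\Delta$. Choose $x\in\Pi(\Delta)$ and a prime $p\nmid N$ with $c_x(p^{-1})\ne0$. By Parts 1 and 2 and Lemma~\ref{seshadri}, there are $\varphi\in S_m$ and $\bar v\in V(\F_p)$ with $\varphi(\bar v,e_x)\ne0$, where $\bar v$ is supported on the weights with $\mu(x)\ge0$.

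Since $\xi$ lies in the closure of the cone containing $x$, these weights satisfy $\mu(\xi)\ge0$. For the same reason, every simple root vanishing at $x$ vanishes at $\xi$, so $e_x=e_xe_\xi$. The polynomial $(v,A)\mapsto\varphi(v,e_xA)$ lies in $S_m$. Its restriction to $V_{\ge0}\times\{e_\xi\}$ is nonzero modulo $p$, hence nonzero.
\end{proof}

\begin{lem}\label{stable}
If $(v,e_\xi)$ is semistable, then its $G$-orbit is closed and its stabilizer is finite. The same then holds for $(v,ge_\xi)$, for every $g\in\GL(E)$.
\end{lem}
\begin{proof}
By the Hilbert--Mumford criterion, it suffices to show that $\eta(z)\cdot(v,e_\xi)$ has no limit as $z\to0$ for any nontrivial cocharacter $\eta$. Suppose there is a limit. This property is preserved if we conjugate $\eta$ within its own parabolic subgroup, and that subgroup shares a maximal torus with $P$. So we may assume that $\eta$ takes values in $P$. Conjugating by some $b\in P$, we may then assume $\eta\in\Lambda$, provided we replace the pair by $(bv,b\cdot e_\xi)$.

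The weights occurring in $b\cdot e_\xi$ are the negatives of the weights of $\operatorname{im}e_\xi$. The latter have convex hull $\conv(W_L\lambda)$, where $W_L$ is the Weyl group of $L$. Put $\phi(\eta')=\max_{w\in W_L}(w\lambda)(\eta')$. Then $\eta'(z)\cdot(b\cdot e_\xi)$ has a limit if and only if $\phi(\eta')\le0$, and tends to zero if and only if $\phi(\eta')<0$.

Let $\Gamma$ be the cone containing $\eta$. For each ray $\eta'$ of $\bar\Gamma$, the vector $\eta'(z)bv$ has a limit, so semistability gives $\phi(\eta')\ge0$. The set of rays is $W$-stable and $\lambda$ is generic, so $\phi(\eta')\ne0$. Since $\bar\Gamma$ lies in a closed Weyl chamber, $\phi$ is linear on it. Hence $\phi(\eta)>0$, a contradiction.

The last statement holds because $A\mapsto gA$ commutes with the action of $G$.
\end{proof}

\subsection{The Divisor}

Consider the surjective morphism
\[
\Theta\colon G\times V_{\ge0}\times V_{<0}\times\C\longrightarrow V,\qquad (g,v_+,v_-,z)\longmapsto g\bigl(\xi(z)v_++v_-\bigr),
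\]
and the divisor $\widetilde D=\{z=0\}$ in its source. Put $v'=v_++\xi(z)^{-1}v_-$. Then $\Theta=g\xi(z)v'$, and $v'$ tends to $v_+$ as $z\to0$. On $\widetilde D$ we have $\Theta=g(v_0+v_-)$, where $v_0$ is the component of $v_+$ in $V_0$.

Every $f\in R_{m\lambda}$ pulls back to a multiple of $z^{m\lambda(\xi)}$, as in Lemma~\ref{bound}. For $\varphi\in S_j$ we have
\begin{equation}\label{expand}
\varphi(\Theta,\one)=\varphi\bigl(v',g\xi(z)\bigr)=z^{j\lambda(\xi)}\bigl(\varphi(v_+,ge_\xi)+O(z)\bigr).
\end{equation}
By Lemma~\ref{ss} and \eqref{inR}, it follows that
\begin{equation}\label{order}
\Theta^*I\text{ vanishes to order exactly }m\lambda(\xi)\text{ along }\widetilde D.
\end{equation}
Let $Y$ be the normalized blow-up of $I$. The map $\Theta$ lifts to a rational map to $Y$, which is defined at the generic point of $\widetilde D$.

\begin{lem}\label{divisor}
The image of $\widetilde D$ in $Y$ is dense in a prime divisor $D$.
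\end{lem}
\begin{proof}
By \eqref{order}, the image lies in the zero locus of $I$, so it has dimension at most $n-1$. By \eqref{inR} and \eqref{expand} for $j=0$ and $j=m$, the image in $Y$ of a general point of $\widetilde D$ determines both the vector $g(v_0+v_-)$ and the class of $(v_+,ge_\xi)$ in $\Proj(S\otimes\C)$. Since $\dim\widetilde D=\dim G+n$, it suffices to show that these two data have general fibers of dimension at most $\dim G+1$.

Fix a general point $(g_1,v_+,v_-)$, and let $(g_1g,\tilde v_+,\tilde v_-)$ give the same data. By Lemma~\ref{stable}, invariants separate the orbit of $(v_+,g_1e_\xi)$ from all others. So there are $\gamma\in G$ and $c\in\C^\times$ with
\begin{equation}\label{fiber}
\tilde v_+=\gamma v_+,\qquad c\,ge_\xi=e_\xi\gamma^{-1},\qquad g(\tilde v_0+\tilde v_-)=v_0+v_-.
\end{equation}
The middle equation shows that $g$ preserves $\operatorname{im}e_\xi$ and that $\gamma$ preserves $\ker e_\xi$. Since $\lambda$ is strictly dominant, no root vector of a negative root kills a highest weight vector of $E$. Hence the stabilizers of $\operatorname{im}e_\xi$ and $\ker e_\xi$ are exactly $P^-$ and $P$. Thus $g\in P^-$ and $\gamma\in P$.

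Let $g_L,\gamma_L\in L$ be the Levi components, and put $\delta=g_L\gamma_L$. By the middle equation, $\delta$ acts by a scalar on $\operatorname{im}e_\xi$. The elements of $L$ acting by scalars form a normal subgroup, and it contains no root subgroup because $\lambda$ is strictly dominant. So $\delta$ is central in $L$. The components in $V_0$ of the outer equations of \eqref{fiber} give $\delta v_0=v_0$. As $v_0$ is general, $\delta\in T$ is killed by all the roots and weights that vanish at $\xi$. Since $\xi$ is a ray, this confines $\delta$ to a one-dimensional group.

The point $(g_1g,\tilde v_+,\tilde v_-)$ is determined by $\gamma$, by $\delta$, and by the component of $g$ in $Q^-$. So the fiber has dimension at most $\dim P+1+\dim Q^-=\dim G+1$.
\end{proof}

\subsection{The Discrepancy}

Let $\cO$ be the local ring at the generic point of $\widetilde D$. It is a discrete valuation ring with uniformizer $z$. Let $\mathcal M\subset V(\cO)$ be the image under $d\Theta$ of the module of vector fields tangent to $\widetilde D$.

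\begin{lem}\label{colength}
The length of $V(\cO)/\mathcal M$ is $d(\xi)$.
\end{lem}
\begin{proof}
The vector fields in question are generated by those on $G$, $V_{\ge0}$ and $V_{<0}$, together with $z\partial_z$. Translate by $g^{-1}$, and put $u=\xi(z)v'$. The fields on $V_{\ge0}\times V_{<0}$ generate
\[
\mathcal M_0=V(\cO)\cap\xi(z)V(\cO),
\]
which has colength $\sum_{\mu\in\Psi}\mu(\xi)_+$ in $V(\cO)$ and contains $z\partial_zu$. So $g^{-1}\mathcal M=\mathcal M_0+\fg(\cO)u$, where $\fg$ is the Lie algebra of $G$.

For $B\in\fg(\cO)$, put $B'=\Ad(\xi(z))^{-1}B$. Then $Bu=\xi(z)B'v'$, so $Bu\in\mathcal M_0$ if and only if $B'v'$ is integral. This certainly holds if $B'$ is integral. If $B'$ has a pole, its leading coefficient $B_0$ lies in the Lie algebra of $Q$. The group $Q$ fixes $e_\xi$, so by Lemmas~\ref{ss} and~\ref{stable} its stabilizer at a general $v_+$ is finite. Hence $B_0v_+\ne0$, and $B'v'$ is not integral. We conclude that
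\[
g^{-1}\mathcal M/\mathcal M_0\cong\fg(\cO)/\bigl(\fg(\cO)\cap\Ad(\xi(z))\fg(\cO)\bigr),
\]
which has length $\sum_{\alpha\in\Phi}\alpha(\xi)_+$. Now use \eqref{stats}.
\end{proof}

\begin{proof}[Proof of Part 3]
Let $a$ and $k$ be the numerical data of $D$, as in Proposition~\ref{root}. Choose coordinates $(w,\zeta)$ at a general point of $D=\{\zeta=0\}$. Then $\zeta$ pulls back to $z^e$ times a unit, for some $e\ge1$. By \eqref{order}, $ea=m\lambda(\xi)$.

By Lemma~\ref{divisor}, the map $\widetilde D\to D$ is dominant, hence generically smooth. The pullback of $d\zeta/\zeta$ has residue $e\neq0$. So $dw_1,\dots,dw_{n-1}$ and $d\zeta/\zeta$ pull back to part of a basis of the $\cO$-module of one-forms with logarithmic poles along $\widetilde D$. The form $dv$ is a unit times $\zeta^k\,dw\wedge d\zeta/\zeta$. Therefore $\Theta^*dv$ vanishes to order exactly $ek$ as a logarithmic $n$-form. This order is the length of $V(\cO)/\mathcal M$, so $ek=d(\xi)$ by Lemma~\ref{colength}.

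Thus $k/a=d(\xi)/(m\lambda(\xi))$, and Proposition~\ref{root} completes the proof.
\end{proof}

\section{A Further Conjecture}\label{further}

The weights $\lambda$ to which a single $\theta$ is adapted share the same types. So Theorem~\ref{parts} also gives the joint distribution of the valuations of their rank ideals. No such statement holds for arbitrary families of weights. For the action of $\GL_r$ and the diagonal torus of $\GL_n$ on $r\times n$ matrices, each maximal minor generates a rank ideal. Prescribing which of these vanish gives the realization spaces of matroids, whose point counts are not polynomial in general \cite{BB}.

For nongeneric weights, Theorem~\ref{formula} still applies, but we do not know the following case of the strong monodromy conjecture.

\begin{conj}\label{conj}
For every effective $\lambda$, sufficiently divisible $m$, and $p\nmid N$, the real part of every pole of $Z(I_{m\lambda},s)$ is a root of $b_{I_{m\lambda}}(s)$.
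\end{conj}

\begin{rem}
Two new features appear for nongeneric $\lambda$. The divisor $\widetilde D$ can be contracted in the blow-up, so that Proposition~\ref{root} does not apply. Also, denominators in \eqref{main} can cancel. For example, let $\GL_2\times\SL_3$ act on pairs of ternary quadratic forms, and let $\lambda$ be the weight of the discriminant. The ray $\xi=(4,4;-2,1,1)$ has $d(\xi)=42$ and $\lambda(\xi)=48$. It is active, because $\xi(\varpi)v$ has type $\xi$ whenever $v$ has unit discriminant. However, $-7/8$ is not a pole of the zeta function of the discriminant, by Igusa's formula as recorded in \cite[Section 1.1]{Cha}. A proof of Conjecture~\ref{conj} along the present lines would have to identify the rays that survive such cancellation.
\end{rem}

\end{document}
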